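# Eigenvalue asymptotics with a sharp remainder in a three-dimensional problem with frequently alternating boundary conditions on strips of arbitrary width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Laplacian in a cylinder whose lateral surface carries the Dirichlet condition on strips of period $\pi\varepsilon$ and half-width $\varepsilon\eta g(s)$, and the Neumann condition between them. We obtain two-term eigenvalue asymptotics with a quadratic remainder for every measurable $g$ with $0<c\le g\le1$. The result is uniform in $\eta$, so it covers the homogenized Dirichlet, Robin and Neumann conditions together. We also find the exact order, up to a term $O(\varepsilon^2)$, of the error in Borisov's explicit formula for the first eigenvalue. This gives the optimal remainder under the optimal smoothness $g\in H^{1/2}$, and a necessary and sufficient condition for the formula to hold.

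## Introduction

In problems with frequently alternating boundary conditions, the Dirichlet condition is posed on many small, closely spaced parts of the boundary and the Neumann condition on the rest. Here the domain is a cylinder, and the Dirichlet parts are strips of half-width $\varepsilon\eta g(s)$ that encircle it with period $\pi\varepsilon$. The homogenization of this model goes back to Lobo and Pérez [6]. The limiting condition is of Dirichlet, Robin or Neumann type according as $\varepsilon\ln\eta$ tends to zero, to a finite nonzero number, or to $-\infty$.

For a circular cylinder and constant width, Borisov constructed complete expansions of the eigenvalues [2, 3]. For a general cross-section and slowly varying width he found the leading terms, in [3] for the Robin and Neumann limits and in [1] for the Dirichlet limit. The main theorem of [1] assumes that $\varepsilon\ln\eta\to0$ and that $g$ is bounded in $C^{2+d}$. Its remainder is $O(\varepsilon^{3/2}(|\ln\eta|^{3/2}+1))$. For rapidly varying or nonperiodic strips, [1] and [4] estimate only the rate of convergence, and [4] describes the asymptotics in that case as out of reach without further constraints. A monograph on the subject is [5].

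We first prove an asymptotic formula for an arbitrary Dirichlet set. Its coefficient is given by one boundary layer function, which serves all eigenvalues and all limiting regimes. We then estimate from both sides the error made when this function is replaced by the explicit profile used in [1]. The remainder of [1] becomes $O(\varepsilon^2(1+\ln^2\eta))$ for $g$ bounded in $H^{1/2}$, and it is $O(\varepsilon^2)$ for all $\eta$ if the expansion is centred at a suitable Robin problem. The critical scale of oscillation of $g$ turns out to be the width $\varepsilon\eta$ of the strips rather than their period. We do not treat higher terms or eigenfunctions.

Several tools are borrowed. Abatangelo and Ognibene [7] used boundary torsion functions for a Neumann region shrinking to a point. Their torsion function depends on the eigenfunction, and their error is $o(1)$ times the leading term. Multiplying one corrector by smooth functions is the device of Cioranescu and Murat [8]. The explicit profile is classical [9]. The role of the $H^{1/2}$ norm is suggested by Rice's formula for a perturbed crack front [10]. Lipschitz truncation is due to Acerbi and Fusco [11].

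## 1. Setting of the problem and main results

Let $\omega\subset\mathbb R^2$ be a bounded simply connected domain with smooth boundary, and let $s$ be arc length on $\partial\omega$. Put $\Omega=\omega\times(0,H)$. Denote by $\Sigma$, $\omega_1$, $\omega_2$ the lateral surface, the top and the bottom of $\Omega$, and by $\nu$ the outward normal.

For a measurable set $\gamma\subset\Sigma$ of positive area, $\lambda^1(\gamma)\le\lambda^2(\gamma)\le\dots$ are the eigenvalues of the form $\|\nabla u\|^2_{L_2(\Omega)}$ on
$$\mathcal V=\{u\in H^1(\Omega):\ u=0\text{ a.e. on }\gamma\cup\omega_1\}.$$
Our main case is $\lambda^k_\varepsilon=\lambda^k(\gamma_\varepsilon)$, where $\varepsilon=H/(\pi N)$, $N\in\mathbb N$, and
$$\gamma_\varepsilon=\gamma_\varepsilon[g]=\{x\in\Sigma:\ |x_3-\varepsilon\pi(j+1/2)|<\varepsilon\eta g(s),\ j=0,\dots,N-1\}.$$
Here $0<\eta\le\pi/2$, and $g$ is measurable with $c\le g\le1$ for a fixed $c\in(0,1)$. Both $\eta$ and $g$ may depend on $\varepsilon$ in any way. We put
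$$\ell(b)=-\ln\sin\eta b,\qquad t_\varepsilon=\varepsilon\ell(1).$$
Unless stated otherwise, constants depend only on $\Omega$, $c$ and the index $k$. The sign $\asymp$ means a two-sided estimate with such constants.

For $t\ge0$ consider the Robin problem
$$-\Delta\psi=\Lambda\psi\ \text{ in }\Omega,\qquad \psi+t\partial_\nu\psi=0\ \text{ on }\Sigma,\qquad \psi|_{\omega_1}=0,\qquad \partial_\nu\psi|_{\omega_2}=0.$$
Its eigenvalues are $\Lambda^1(t)\le\Lambda^2(t)\le\dots$, and $\lambda_0^k=\Lambda^k(0)$. We take orthonormal eigenfunctions $\psi_i=\sqrt{2/H}\,\phi_i(x_1,x_2)\cos M_ix_3$ with $M_i\in\pi H^{-1}(\mathbb Z_{\ge0}+\frac12)$ and $\phi_1>0$. Set $q_i=-\partial_\nu\psi_i|_\Sigma$ and $p_i=-\partial_\nu\phi_i|_{\partial\omega}$.

Eigenvalues may cross as $t$ varies, so we state first order corrections in matrix form. For a linear functional $F$, let $\Lambda^k(t;F)$ be the $k$-th smallest eigenvalue of the matrix
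$$\big(\Lambda^i(t)\delta_{ij}-F(q_iq_j)\big)_{i,j=1}^L .$$
The integer $L\ge k$ depends only on $k$ and $\Omega$ and is fixed in Section 2. If $\Lambda^k(t)$ stays away from the other eigenvalues, then $\Lambda^k(t;F)=\Lambda^k(t)-F(q_k^2)+O(\max|F(q_iq_j)|^2)$.

Equip $\mathcal G=\Sigma\times(0,\infty)$ with the flat metric $ds^2+dx_3^2+d\tau^2$. Let $U$ minimize
$$E(V)=\int_{\mathcal G}|\nabla V|^2-2\int_\Sigma V$$
among functions with finite Dirichlet integral that vanish on $\gamma$. Let $\mathcal N=(-\Delta_\Sigma)^{1/2}$, with Neumann conditions at $x_3=0,H$. Define
$$\mathfrak m(h)=\int_\Sigma(U-t)(h+t\mathcal Nh).$$

**Theorem 1.1.** *For all $\gamma$ and all $t\ge0$,*
$$|\lambda^k(\gamma)-\Lambda^k(t;\mathfrak m)|\le C(1+t)^{-2}\|U-t\|^2_{L_2(\Sigma)}.\tag{1.1}$$
*If $\gamma\supset\gamma_\varepsilon[c]$, then $\|U\|_{L_2(\Sigma)}\le C\varepsilon(1+|\ln\eta|)$. If $\gamma_\varepsilon[c]\subset\gamma\subset\gamma_\varepsilon[1]$, then $\|U-t_\varepsilon\|_{L_2(\Sigma)}\le C\varepsilon$.*

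For example, for the nonperiodic strips of [4, Theorem 2.1] and a simple eigenvalue $\lambda_0^k$, the choice $t=0$ gives
$$\lambda^k(\gamma)=\lambda_0^k-\int_\Sigma Uq_k^2+O\big(\varepsilon^2(1+\ln^2\eta)\big).$$

We turn to the explicit formula for $\gamma=\gamma_\varepsilon$. Put
$$\mathfrak f(h)=\int_\Sigma(\varepsilon\ell(g)-t)h,\qquad R^k(t)=\lambda_\varepsilon^k-\Lambda^k(t;\mathfrak f).$$
For $t=0$, perturbation theory for matrices gives
$$\Lambda^k(0;\mathfrak f)=\lambda_0^k+\varepsilon\lambda_1^k+O\big(\varepsilon^2(1+\ln^2\eta)\big),\qquad \lambda_1^k=\int_{\partial\omega}p_k^2\ln\sin\eta g\,ds.\tag{1.2}$$
For a multiple eigenvalue, the eigenfunctions in (1.2) are chosen to diagonalize the form $\mathfrak f(q_iq_j)$ and are ordered so that $\lambda_1^k$ is nondecreasing. This is the formula of [1]. For $t=t_\varepsilon$ and an eigenvalue that stays away from the others, the approximation is
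$$\Lambda^k(t_\varepsilon)+\varepsilon\int_{\partial\omega}p_k^2\ln\frac{\sin\eta g}{\sin\eta}\,ds.$$

Let $\hat b_n$ be the Fourier coefficients of a function $b$ on $\partial\omega$, and let $|b|_{1/2}^2=\sum|n||\hat b_n|^2$. We measure the roughness of the strips by
$$\mathcal K=\inf_{b\ge g}\Big\{\|b-g\|_{L_1(\partial\omega)}+\sum_{n\ne0}\sigma_n|\hat b_n|^2\Big\},\qquad \frac1{\sigma_n}=\frac1{\varepsilon|n|}+\ln\Big(1+\frac1{\varepsilon\eta|n|}\Big).$$

**Theorem 1.2.** *Let $t\ge0$, $\delta=\varepsilon+|t-t_\varepsilon|$ and $N\ge N_0(k,\Omega)$. For all $\eta$ and $g$,*
$$-C\delta^2\le(1+t)^2R^k(t)\le C(\varepsilon\mathcal K+\delta^2).\tag{1.3}$$
*If $\eta\le\eta_0<\pi/2$, then with a constant $C_0$ depending also on $\eta_0$,*
$$(1+t)^2R^1(t)\ge C_0^{-1}\varepsilon\mathcal K-C\delta^2.\tag{1.4}$$

The restriction on $\eta$ in (1.4) cannot be dropped (Remark 5.1). The next theorem nevertheless gives a criterion for the whole range of $\eta$.

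**Theorem 1.3.** *Let $\varepsilon\to0$.*

1. *If $|g|_{1/2}$ is bounded, then*
$$R^k(t_\varepsilon)=O\big(\varepsilon^2(1+t_\varepsilon)^{-2}\big),\qquad \lambda_\varepsilon^k=\lambda_0^k+\varepsilon\lambda_1^k+O\big(\varepsilon^2(1+\ln^2\eta)\big).\tag{1.5}$$
*Both orders are attained for a disk with $g\equiv1$.*

2. *Suppose that $g$ does not depend on $\varepsilon$, $\eta\le\eta_0<\pi/2$ and $t_\varepsilon\to0$. Then $R^1(t_\varepsilon)=O(\varepsilon^2)$ if and only if $g\in H^{1/2}(\partial\omega)$.*

3. *For arbitrary $\eta$ and $g$, the relation $(1+t_\varepsilon)^2R^k(t_\varepsilon)=o(\varepsilon)$ holds for all $k$ if and only if there are functions $b_\varepsilon\ge g$ with*
$$\|b_\varepsilon-g\|_{L_1(\partial\omega)}+\varepsilon\eta\,|b_\varepsilon|^2_{1/2}\to0.\tag{1.6}$$

The last theorem treats the periodically oscillating width singled out in [4]. Its constants may depend on $G$, $m$ and $\eta_0$.

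**Theorem 1.4.** *Let $g(s)=G(ns/|\partial\omega|)$, where $n=n(\varepsilon)\in\mathbb N$ and $G$ is a fixed nonconstant $1$-periodic Lipschitz function with $c\le G\le\max G=1$. Let $t_*$ be the mean of $U$ over $\Sigma$. Then for every $m$,*
$$\lambda_\varepsilon^k=\Lambda^k(t_*)+O\big((\varepsilon^2+\varepsilon n^{-m})(1+t_\varepsilon)^{-2}\big).$$
*For $\eta\le\eta_0<\pi/2$,*
$$\int_0^1\ell(G)-t_*/\varepsilon\asymp\min(1,\sigma_n),\tag{1.7}$$
*and this tends to zero if and only if $\varepsilon\eta n\to0$. If $\varepsilon\eta n\to\infty$, then $t_*=t_\varepsilon+o(\varepsilon)$.*

## 2. Asymptotics for an arbitrary Dirichlet set

This section is devoted to (1.1). The bounds for $U$ in Theorem 1.1 are proved in Section 3.

**Lemma 2.1.** *Uniformly in $t\ge0$,*
$$\|p_i\|_{C^m(\partial\omega)}\le\frac{C_{i,m}}{1+t},\qquad p_1\ge\frac{1}{C(1+t)},\qquad \Lambda^2(t)-\Lambda^1(t)\ge C^{-1}.$$

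**Proof.** Each eigenvalue lies between the corresponding Neumann and Dirichlet eigenvalues. Write $\phi_i$ as the sum of a harmonic function and a function $\Phi$ vanishing on $\partial\omega$. Since $\phi_i=tp_i$ on $\partial\omega$, we have
$$p_i=-(1+t\mathcal N_\omega)^{-1}\partial_\nu\Phi,$$
where $\mathcal N_\omega$ is the Dirichlet-to-Neumann map of $\omega$. This map is a nonnegative self-adjoint elliptic operator of order one. Hence $(1+t\mathcal N_\omega)^{-1}$ is bounded in every Sobolev space uniformly in $t$, and $\|p_i\|_{H^{m+1/2}}\le C\|\phi_i\|_{H^m}$.

Regularity for the Neumann problem now gives $\|\phi_i\|_{H^{m+2}}\le C\|\phi_i\|_{H^m}$. So $\phi_i$ is bounded in every $C^m(\overline\omega)$. The first estimate follows from $(1+t)p_i=\phi_i-\partial_\nu\phi_i$.

These bounds allow us to pass to the limit in $C^1$ along a subsequence of any sequence $t_j\to t\in[0,\infty]$. For each such $t$ the first eigenvalue is simple, and $\phi_1-\partial_\nu\phi_1>0$ on $\partial\omega$ by Hopf's lemma. The other two estimates follow by compactness. ∎

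The function $U$ satisfies
$$\int_{\mathcal G}\nabla U\cdot\nabla\varphi=\int_\Sigma\varphi\quad\text{if }\varphi|_\gamma=0,\qquad E(U)=-\int_\Sigma U.\tag{2.1}$$
Testing with the negative part of $U$ gives $U\ge0$. If $U'$ corresponds to $\gamma'\subset\gamma$, testing with $(U-U')_+$ gives $U\le U'$.

Put $W=U-t$. Then $W(\cdot,\tau)=e^{-\tau\mathcal N}W(\cdot,0)$, and expansion in the eigenfunctions of $\mathcal N$ gives
$$\sup_\tau\|W(\cdot,\tau)\|_{L_2(\Sigma)}\le\|W\|_{L_2(\Sigma)},\qquad \int_{\mathcal G}\tau|\nabla W|^2\le\tfrac12\|W\|_{L_2(\Sigma)}^2.\tag{2.2}$$

We identify $\tau$ with the distance to $\Sigma$ in a layer $\tau<c_0\le1$ of $\Omega$ in which $(s,x_3,\tau)$ are smooth coordinates. Let $\chi$ be a smooth cut-off equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac34,\infty)$. For $q\in C^1(\overline\Sigma)$ put $v=\chi(\tau/c_0)q$. We have
$$|\nabla(vW)|^2=\nabla U\cdot\nabla(v^2U-tv^2)+W^2|\nabla v|^2,\qquad \int_{\mathcal G}\nabla U\cdot\nabla v^2=\int_\Sigma W\mathcal N(q^2).$$
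Together with (2.1), this yields
$$\int_{\mathcal G}|\nabla(vW)|^2=\int_\Sigma q^2(2U-t)-\mathfrak m(q^2)+\int_{\mathcal G}W^2|\nabla v|^2.\tag{2.3}$$

Let $\varkappa$ be the curvature of $\partial\omega$. If one of $u,\varphi$ is supported in the layer, then
$$\int_\Omega\nabla u\cdot\nabla\varphi=\int_{\mathcal G}\nabla u\cdot\nabla\varphi+\mathfrak b(u,\varphi),\qquad \mathfrak b(u,\varphi)=\int_{\mathcal G}\tau\varkappa\Big(\frac{u_s\varphi_s}{1-\tau\varkappa}-u_\tau\varphi_\tau-u_{x_3}\varphi_{x_3}\Big).$$

**Proof of (1.1).** Norms and scalar products are those of $L_2(\Omega)$. Let $T$ and $T_t$ be the inverses of the perturbed operator and of the Robin operator. Let $P$ be the orthogonal projection onto the span of $\psi_1,\dots,\psi_L$, and let $Q=1-P$. Put $\theta=(1+t)^{-1}\|W\|_{L_2(\Sigma)}$.

*Choice of $L$.* For $u\in\mathcal V$ and $0<h<c_0$, split $u=u_1+u_2$ with $u_2=\chi(\tau/h)u$. Then $\|u_2\|\le Ch^{1/2}\|\nabla u\|$, $u_1$ vanishes on $\Sigma$, and $\|\nabla u_1\|\le Ch^{-1}\|\nabla u\|$. Therefore
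$$\|Qu\|\le C\big(h^{1/2}+h^{-1}\Lambda^{L+1}(t)^{-1/2}\big)\|\nabla u\|.$$
Since $\Lambda^{L+1}(t)$ is at least the corresponding Neumann eigenvalue, we can fix $h$ and then $L\ge k$, independently of $t$ and $\gamma$, so that $\|Qu\|^2\le\|\nabla u\|^2/(2\lambda_0^k)$. In particular $\lambda_0^{L+1}\ge2\lambda_0^k$. Taking $u=TQf$, we obtain
$$\|QTQ\|\le\frac1{2\lambda_0^k}\le\frac1{2\lambda^k(\gamma)}.\tag{2.4}$$

*Approximate solution.* Let $f=Pf$, $\|f\|=1$, $\psi=T_tf$, $q=-\partial_\nu\psi|_\Sigma$ and $v=\chi(\tau/c_0)q$. By Lemma 2.1, $\|v\|_{C^2}\le C/(1+t)$. Also $v=0$ on $\omega_1$ and $\partial_\nu v=0$ on $\Sigma\cup\omega_2$. The function $u=\psi+vW$ equals $qU$ on $\Sigma$, so $u\in\mathcal V$.

For $\varphi\in H^1(\Omega)$ vanishing on $\omega_1$,
$$(\nabla\psi,\nabla\varphi)=(f,\varphi)-\int_\Sigma q\varphi.\tag{2.5}$$
For $\varphi\in\mathcal V$, integration by parts and (2.1) give
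$$(\nabla(vW),\nabla\varphi)=\int_\Sigma q\varphi+\mathfrak b(W,v\varphi)+\int_\Omega W(2\nabla v\cdot\nabla\varphi+\varphi\Delta v).$$
By (2.2), the last two terms are at most $C\theta\|\nabla\varphi\|$ in absolute value. Hence $\|\nabla(u-Tf)\|\le C\theta$. Since also $\|vW\|\le C\theta$, we get $\|(T-T_t)P\|\le C\theta$, and so
$$\|QTP\|\le C\theta.\tag{2.6}$$

Next, $(Tf,f)=2(f,u)-\|\nabla u\|^2+\|\nabla(u-Tf)\|^2$. Use (2.5) with $\varphi=\psi$ and with $\varphi=vW$, and then (2.3). This gives
$$(Tf,f)=(T_tf,f)+\mathfrak m(q^2)-\int_{\mathcal G}W^2|\nabla v|^2-\mathfrak b(vW,vW)+\|\nabla(u-Tf)\|^2.\tag{2.7}$$
The last three terms are $O(\theta^2)$. Thus the matrix of $PTP$ is
$$\frac{\delta_{ij}}{\Lambda^i}+\frac{\mathfrak m(q_iq_j)}{\Lambda^i\Lambda^j}+O(\theta^2).$$
By its definition and Lemma 2.1, $|\mathfrak m(q_iq_j)|\le C\theta$. So for small $\theta$ the inverse of this matrix is $\Lambda^i\delta_{ij}-\mathfrak m(q_iq_j)+O(\theta^2)$.

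*Comparison of eigenvalues.* Let $\mu=1/\lambda^k(\gamma)$, and let $\mu'$ be the $k$-th largest eigenvalue of $PTP$. Then $\mu'\le\mu$. By (2.4) and (2.6),
$$T\le PTP+C\theta^2P+\tfrac34\mu Q.$$
The minimax principle gives $\mu\le\mu'+C\theta^2$. This proves (1.1) for $\theta\le\theta_0$, with some fixed $\theta_0>0$. For $\theta>\theta_0$, the left side of (1.1) is at most $C(1+\theta)\le C\theta^2$. ∎

## 3. The boundary layer and the defect

Here we finish the proof of Theorem 1.1 and reduce Theorem 1.2 to an estimate of one number.

Put $\rho=\varepsilon\eta$. The planes $x_3=j\pi\varepsilon/2$ cut $\mathcal G$ into $2N$ half-cells. In each of them we use the variables
$$y=\frac s\rho\in\mathbb T=\mathbb R/(\rho^{-1}|\partial\omega|)\mathbb Z,\qquad \xi=\frac{(|x_3-\varepsilon\pi(j+\frac12)|,\ \tau)}{\rho}\in\Pi=\Big(0,\frac\pi{2\eta}\Big)\times(0,\infty).$$
The set $\gamma_\varepsilon$ becomes $\{\xi_2=0,\ \xi_1<g(y)\}$.

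For $b\in[c,1]$ and $z=\xi_1+i\xi_2$, let $S=(\sin^2\eta z-\sin^2\eta b)^{1/2}$ be the root in the first quadrant. Put
$$X_b=\ln|\sin\eta z+S|-\eta\xi_2,\qquad Y_b=X_b+\ell(b).$$
Up to scaling, $X_b$ is the profile used in [1]. The function $Y_b$ is harmonic in $\Pi$ and has zero normal derivative on the vertical sides. On the bottom, $Y_b=0$ for $\xi_1<b$ and $\partial_{\xi_2}Y_b=-\eta$ for $\xi_1>b$. As $\xi_2\to\infty$, $Y_b$ tends exponentially to $\ell(b)$, which is therefore its mean on every horizontal section.

Green's formula gives $\|\nabla Y_b\|^2_{L_2(\Pi)}=\frac\pi2\ell(b)$. For $V$ with finite Dirichlet integral vanishing on $(0,b)\times\{0\}$, it also gives
$$\|\nabla V\|_{L_2(\Pi)}^2-2\eta\int_0^{\pi/2\eta}V(\xi_1,0)\,d\xi_1=\|\nabla(V-Y_b)\|_{L_2(\Pi)}^2-\frac\pi2\ell(b).\tag{3.1}$$
Since $|\ell'|\le1/c$, taking $V=Y_{b'}$ with $b'>b$ shows that
$$\|\nabla(Y_b-Y_{b'})\|^2_{L_2(\Pi)}=\frac\pi2|\ell(b)-\ell(b')|\le C|b-b'|.\tag{3.2}$$

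**Lemma 3.1.** *Let $r=|z-b|$. Then*
$$|Y_b|\le Cr^{1/2},\qquad|\nabla Y_b|\le Cr^{-1/2}\qquad(r\le3),\tag{3.3}$$
$$|\nabla\partial_bY_b|\le\frac{C}{r^{3/2}(1+r)^{3/2}},\qquad|\partial_bY_b|\le C(1+r^{-1/2}),\qquad\|\partial_bX_b\|_{L_2(\Pi)}\le C.\tag{3.4}$$

**Proof.** Let $S_\pm=|\sin\eta(z\pm b)|$, so that $|S|^2=S_+S_-$. The identity $|\sin w|^2=\sin^2\operatorname{Re}w+\sinh^2\operatorname{Im}w$ gives
$$S_+\ge S_-\ge C^{-1}\sinh\eta r,\qquad S_+\ge\sin\eta b\cos\eta b,\qquad|\cos\eta z|\le1+S_-.$$
Also $2\cos\eta z\sin\eta b=\sin\eta(z+b)-\sin\eta(z-b)$, so $|\cos\eta z|\sin\eta b\le S_+$.

The $z$-derivative of $\ln(\sin\eta z+S)$ is $\eta\cos\eta z/S$. Its modulus is at most $C(S_+/S_-)^{1/2}$. For $r\le3$ we have $S_+\le C\eta$, and (3.3) follows.

Differentiating in $b$, we get
$$|\nabla\partial_bY_b|=\frac{\eta^2|\cos\eta z|\sin\eta b\cos\eta b}{|S|^3}\le C\min\Big(\frac{\eta^{3/2}}{S_-^{3/2}},\ \frac{\eta^3(1+S_-)}{S_-^3}\Big)\le C\min(r^{-3/2},r^{-3}).$$
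Integration in $\xi_2$ from infinity gives $|\partial_bX_b|\le Cr^{-1/2}(1+r)^{-3/2}$. This implies the rest of (3.4). ∎

**End of the proof of Theorem 1.1.** For constant $g=b$ we have $U=\varepsilon Y_b$, by (3.1). On the bottom of $\Pi$,
$$\ln\sin\eta\xi_1\le X_b\le\ln2.$$
So the norm of $X_b$ in $L_2(\Sigma)$ is bounded. By monotonicity of $U$ in $\gamma$, we have $0\le U\le\varepsilon Y_c$ if $\gamma\supset\gamma_\varepsilon[c]$. If also $\gamma\subset\gamma_\varepsilon[1]$, then $U\ge\varepsilon Y_1$. Since $\ell(c)-\ell(1)\le C$, both bounds follow. ∎

From now on $\gamma=\gamma_\varepsilon$, so $\|W\|_{L_2(\Sigma)}\le C\delta$. The functional $E$ is a sum of congruent functionals over the half-cells. Hence $U$ is obtained from the minimizer in one half-cell by even reflections.

Put $\mathfrak d=\mathfrak f-\mathfrak m$ and define the *defect*
$$D=\mathfrak d(1)=\int_\Sigma(\varepsilon\ell(g)-U)=\varepsilon\int_\Sigma\ell(g)+\min E.$$
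Substitute $\varepsilon V(y,\xi)$ into $E$ and apply (3.1) for each $y$. This gives
$$D=\frac{2H}\pi\varepsilon\rho\,\mathcal D,\qquad \mathcal D=\min_V\int_{\mathbb T}\Big(\|\partial_yV\|^2_{L_2(\Pi)}+\|\nabla_\xi(V-Y_{g(y)})\|^2_{L_2(\Pi)}\Big)dy.\tag{3.5}$$
The minimum is over $V$ vanishing for $\xi_2=0$, $\xi_1<g(y)$. Taking $V=Y_1$ shows that $0\le D\le C\varepsilon$.

**Lemma 3.2.** *For $N\ge N_0(k,\Omega)$,*
$$-C\delta^2\le(1+t)^2R^k(t)\le C(D+\delta^2),\qquad(1+t)^2R^1(t)\ge C^{-1}D-C\delta^2.$$

**Proof.** Let $p\in C^1(\partial\omega)$ and $v=\chi(\tau/c_0)p$. The function $vW+tp$ equals $pU$ on $\Sigma$, and its derivatives in $x_3$ and $\tau$ are those of $vW$. Apply (3.1), with homogeneity, to this function for each $s$ in each half-cell. We obtain
$$\int_{\mathcal G}|\nabla(vW)|^2\ge2\int_\Sigma p^2U-\varepsilon\int_\Sigma p^2\ell(g).$$
With (2.3) and (2.2), this yields
$$\mathfrak d(p^2)\ge-C\delta^2\|p\|_{C^1}^2.\tag{3.6}$$
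For $h\in C^1(\partial\omega)$, apply (3.6) to $p=(2\|h\|_{C^1}\pm h)^{1/2}$. This gives
$$|\mathfrak d(h)|\le C(D+\delta^2)\|h\|_{C^1}.\tag{3.7}$$

By symmetry, the expansion of $U$ in the functions $\cos(\pi jx_3/H)$ contains only multiples $j$ of $2N$. So for $N\ge N_0$ and $i,j\le L$,
$$\mathfrak d(q_iq_j)=H^{-1}\mathfrak d(p_ip_j)\ \text{ if }M_i=M_j,\qquad \mathfrak d(q_iq_j)=0\ \text{ otherwise}.\tag{3.8}$$
The same holds for $\mathfrak f$ and $\mathfrak m$.

By (3.6)–(3.8) and Lemma 2.1, the eigenvalues of the matrix $(1+t)^2(\mathfrak d(q_iq_j))$ lie between $-C\delta^2$ and $C(D+\delta^2)$. The matrix $(\mathfrak d(q_iq_j))$ is the difference of those defining $\Lambda^k(t;\mathfrak m)$ and $\Lambda^k(t;\mathfrak f)$. The first assertion now follows from (1.1).

Both $\mathfrak m(q_iq_j)$ and $\mathfrak f(q_iq_j)$ are $O(\delta/(1+t))$, and $\Lambda^1$ is uniformly separated from $\Lambda^2$. Hence
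$$R^1(t)=H^{-1}\mathfrak d(p_1^2)+O\big(\delta^2(1+t)^{-2}\big).$$
By Lemma 2.1, $(1+t)^2p_1^2=c'+p^2$ with a constant $c'>0$ and $\|p\|_{C^1}\le C$. The second assertion follows from (3.6). ∎

## 4. Two-sided estimate of the defect

We now prove Theorem 1.2 by comparing $D$ with $\varepsilon\mathcal K$.

Put $\mathsf w(r)=\min(1+r,\pi/(2\eta))$. For $f\in L_2(\mathbb T)$ define
$$[f]^2=\inf\Big\{\int_{\mathbb T}\int_0^\infty\mathsf w(r)|\nabla\mathcal B|^2\,dr\,dy:\ \mathcal B(y,0)=f(y)\Big\}.$$
A Lipschitz function $\Phi$ satisfies $[\Phi(f)]\le\operatorname{Lip}(\Phi)[f]$. Let $f_\kappa$ be the coefficients of $f$ in the orthonormal basis $|\mathbb T|^{-1/2}e^{i\kappa y}$. Then
$$[f]^2=\sum_{\kappa\ne0}\sigma(\kappa)|f_\kappa|^2,\qquad\sigma(\kappa)=\min_{\varphi(0)=1}\int_0^\infty\mathsf w\,(|\varphi'|^2+\kappa^2|\varphi|^2)\,dr.$$

**Lemma 4.1.** *We have $\sigma(\kappa)^{-1}\asymp\eta/|\kappa|+\ln(1+1/|\kappa|)$. Consequently,*
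$$\mathcal K\asymp\rho\mathcal K',\qquad\mathcal K'=\inf_{b\ge g}\Big\{\int_{\mathbb T}(b-g)\,dy+[b]^2\Big\}.$$

**Proof.** Let $l=1/|\kappa|$ and $I=\int_0^ldr/\mathsf w$. Take $\varphi=I^{-1}\int_r^ldr'/\mathsf w$ for $r<l$, and $\varphi=0$ for $r\ge l$. Since $\mathsf w$ is nondecreasing, $\varphi\le l/(I\mathsf w)$, and so $\sigma\le2/I$.

Conversely, average the inequality $1\le|\varphi(r)|+\int_0^l|\varphi'|$ over $r\in(0,l)$ and apply the Cauchy–Schwarz inequality. This gives $1\le2I\sigma$. It remains to note that $1/\mathsf w\asymp\eta+(1+r)^{-1}$ and $\kappa=2\pi\rho n/|\partial\omega|$. ∎

**Lemma 4.2.** *For all $\eta$, $\ \mathcal D\le C\mathcal K'$.*

**Proof.** Let $b\ge g$ have an extension $\mathcal B$ with $\mathcal E=\int\mathsf w|\nabla\mathcal B|^2<\infty$. After truncation we may assume $c\le\mathcal B\le1$. We construct a trial function for (3.5).

*Step 1. There is a function $\tilde b:\mathbb T\to[c,1]$ with*
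$$|\tilde b'|\le C,\qquad\int_{\mathbb T}|b-\tilde b|\le C\mathcal E.\tag{4.1}$$
Restrict $\mathcal B$ to $0<r<1$ and extend it by reflections to a doubly periodic function $u$ on the plane. Let $\mathcal M$ be the Hardy–Littlewood maximal operator. For points $P,P'$ outside a null set (see [11, 12]),
$$|u(P)-u(P')|\le C|P-P'|\big(\mathcal M|\nabla u|(P)+\mathcal M|\nabla u|(P')\big).$$
So $u$ agrees almost everywhere on $\{\mathcal M|\nabla u|\le1\}$ with a doubly periodic $C$-Lipschitz function $\tilde u$ taking values in $[c,1]$.

By the maximal theorem in $L_2$, whose constant does not depend on the periods, the complement of this set has measure at most $C\mathcal E$ per period cell. The Cauchy–Schwarz inequality then gives $\|u-\tilde u\|_{W^{1,1}(\mathbb T\times(0,1))}\le C\mathcal E$. The trace inequality in $W^{1,1}$ yields (4.1) for $\tilde b=\tilde u(\cdot,0)$.

*Step 2. The exceptional set.* Put
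$$m(y,r)=|\mathcal B(y,r)-\tilde b(y)|,\qquad\mathcal S=\{(y,r):m>r/2\}\subset\{r<2\}.$$
Let $\Phi(x)=1+\ln x$ for $x>1$ and $\Phi(x)=0$ otherwise. This function is nondecreasing, so
$$\Phi(2m/r)\le\Phi(4|b-\tilde b|/r)+\Phi(4|\mathcal B-b|/r).$$
The first term has integral $8|b-\tilde b|$ in $r$. For the second, use $\Phi(x)\le x^2$ and Hardy's inequality. We obtain
$$\int_{\mathcal S}\Big(1+\ln\frac{2m}r\Big)dy\,dr\le C\mathcal E.\tag{4.2}$$

Define
$$\widetilde{\mathcal B}=\tilde b+\max\big(-r/2,\min(r/2,\mathcal B-\tilde b)\big).$$
This function takes values in $[c,1]$ and equals $\mathcal B$ outside $\mathcal S$. Its gradient is bounded on $\mathcal S$. Hence $\int\mathsf w|\nabla\widetilde{\mathcal B}|^2\le C\mathcal E$.

*Step 3. A trial function for the width $\tilde b$.* Now let $r=|z-\tilde b(y)|$, and put
$$\beta(y,\xi)=\widetilde{\mathcal B}(y,r),\qquad V_1(y,\xi)=Y_{\beta(y,\xi)}(\xi).$$
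Since $|\beta-\tilde b|\le r/2$, the function $V_1$ vanishes for $\xi_2=0$, $\xi_1<\tilde b$. For the same reason, every point between $\tilde b$ and $\beta$ is at distance between $r/2$ and $3r/2$ from $z$. By (3.4) and (4.1),
$$|\partial_yV_1|+|\nabla_\xi(V_1-Y_{\tilde b})|\le C(1+r^{-1/2})|\nabla\widetilde{\mathcal B}(y,r)|+Cr^{-3/2}|\widetilde{\mathcal B}(y,r)-\tilde b|.$$
The arc $\{|z-\tilde b|=r\}\cap\Pi$ has length at most $C\min(r,1/\eta)$, and $(1+r^{-1})\min(r,1/\eta)\le C\mathsf w(r)$. Integrate in polar coordinates and use Hardy's inequality for the last term. This gives
$$\int_{\mathbb T\times\Pi}\big(|\partial_yV_1|^2+|\nabla_\xi(V_1-Y_{\tilde b})|^2\big)\le C\mathcal E.\tag{4.3}$$

*Step 4. Passing from $\tilde b$ to $b$.* In this step $m=m(y,\xi_2)$. Let $\zeta=\min(1,\,2(1-m/r)_+)$ and $V=\zeta V_1$. For $\xi_2=0$ and $\tilde b<\xi_1<b$ we have $r<m$, so $\zeta=0$. Thus $V$ is admissible in (3.5).

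If $\zeta\ne1$, then $r<2m$. In that case $(y,\xi_2)\in\mathcal S$, and (3.3) gives $|V_1|^2\le Cr$ and $|\nabla Y_{\tilde b}|^2\le C/r$. The gradient of $\zeta$ is supported in $m\le r\le2m$, where $|\nabla\zeta|\le C(1+|\nabla\mathcal B(y,\xi_2)|)/r$. For $(y,\xi_2)\in\mathcal S$,
$$\int_{r<2m}\frac{d\xi_1}r\le2\Big(1+\ln\frac{2m}{\xi_2}\Big),\qquad\int_{m\le r\le2m}\frac{d\xi_1}r\le4.$$
By (4.2), it follows that
$$\int_{\mathbb T\times\Pi}\big((1-\zeta)^2|\nabla_\xi Y_{\tilde b}|^2+V_1^2|\nabla\zeta|^2\big)\le C\mathcal E.$$
Hence (4.3) remains true with $V$ in place of $V_1$. Finally, replace $Y_{\tilde b}$ by $Y_g$ using (3.2) and (4.1). We get $\mathcal D\le C\mathcal E+C\int(b-g)$. ∎

**Lemma 4.3.** *If $\eta\le\eta_0<\pi/2$, then $\mathcal K'\le C\mathcal D$.*

**Proof.** Here constants may depend on $\eta_0$. Write $\|\cdot\|_{\varrho,\beta}$ for the $L_2$ norm on the segment $(0,\beta)\times\{\varrho\}$.

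*Step 1. The profiles are separated.* Direct differentiation gives
$$-\partial_bY_b=\eta\cot\eta b\,\operatorname{Re}\frac{\sin\eta z}S\ge0,\qquad\frac{\sin\eta z}S=\Big(\frac{\tan\eta b}{2\eta(z-b)}\Big)^{1/2}\big(1+O(|z-b|)\big),$$
uniformly as $z\to b$. So there is $r_1\in(0,c)$ with $1+r_1\le\pi/(2\eta_0)$ such that
$$-\partial_bY_b\ge C^{-1}|z-b|^{-1/2}\quad\text{if }|z-b|\le2r_1\text{ and }\xi_1-b\ge-\xi_2.$$
We claim that, with some $c_1>0$,
$$\|Y_a-Y_\beta\|_{\varrho,\beta}\ge c_1(\beta-a)\qquad(c\le a<\beta\le1,\ 0\le\varrho\le r_1).\tag{4.4}$$
By monotonicity we may assume $d=\beta-a\le r_1$. If $\varrho\ge d$, integration over $b\in(a,\beta)$ gives $Y_a-Y_\beta\ge C^{-1}d\varrho^{-1/2}$ for $\beta-\varrho<\xi_1<\beta$. If $\varrho<d$, integration over $b\in(a,a+d/2)$ gives $Y_a-Y_\beta\ge C^{-1}d^{1/2}$ for $\beta-d/2<\xi_1<\beta$. In both cases (4.4) follows.

*Step 2. Construction of the majorant.* Let $V$ be the minimizer in (3.5), and let $A=2/c_1$. For $0\le\varrho\le r_1$ put
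$$B(y,\varrho)=\max_{c\le\beta\le1}\big\{\beta-A\|V(y,\cdot)-Y_\beta\|_{\varrho,\beta}\big\},\qquad b(y)=B(y,0).$$
Fix $y$, and write
$$a=g(y),\qquad h=V(y,\cdot)-Y_a,\qquad e=\|\nabla h\|^2_{L_2(\Pi)},\qquad n(\varrho)=\|h\|_{\varrho,a+\varrho}.$$
The function $h$ vanishes on $(0,a)\times\{0\}$. Hardy's inequality along the segments $\varrho\mapsto(x(1+\varrho/a),\varrho)$, $0<x<a$, gives
$$\int_0^{r_1}n^2\varrho^{-2}\,d\varrho\le Ce.\tag{4.5}$$

Let $\beta$ be a maximizer at height $\varrho$. Comparison with the value at $a$ gives $a-An\le B\le\beta$. If $d=\beta-a>0$, then (4.4) gives $B\le a-d+A\|h\|_{\varrho,\beta}$, so
$$d\le An+A\|h\|_{\varrho,\beta}.$$
For $d\le\varrho$ we have $\|h\|_{\varrho,\beta}\le n$. For $d>\varrho$, the Poincaré and trace inequalities in the rectangle $(a-cd,a+d)\times(0,d)$ give $\|h\|_{\varrho,\beta}\le n+C(de)^{1/2}$. So either $d\le4An$ or $\varrho<d\le C_1e$. In all cases,
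$$\max(|\beta-a|,|B-a|)\le4An+C_1e\,\mathbf 1_{\{\varrho\le C_1e\}}.\tag{4.6}$$
At $\varrho=0$ we have $n=0$. Hence $a\le b\le\min(1,a+C_1e)$, and
$$\int_{\mathbb T}(b-g)\,dy\le C\mathcal D.\tag{4.7}$$

*Step 3. For the same fixed $y$,*
$$\int_0^{r_1}|B(y,\varrho)-b(y)|^2\varrho^{-2}\,d\varrho\le Ce.\tag{4.8}$$
For $\varrho>C_1e$, (4.6) gives $|B-b|\le4An+C_1e$. By (4.5), this range contributes at most $Ce$.

Let $\varrho\le C_1e$. For one of the two maximizers $\beta$, at height $0$ or at height $\varrho$, we have
$$|B-b|\le A\int_0^\varrho\big(\|\nabla h\|_{\xi_2,1}+\|\nabla(Y_a-Y_\beta)\|_{\xi_2,1}\big)d\xi_2.$$
By Hardy's inequality, the term with $h$ contributes at most $Ce$ to (4.8).

For the other term put $d=|\beta-a|$ and $r_*=\min(|z-a|,|z-\beta|)$. Using (3.3) when $r_*\le2d$ and (3.4) otherwise, we get
$$|\nabla(Y_a-Y_\beta)|\le Cd^{1/4}r_*^{-3/4}.$$
So this term is at most $Cd^{1/4}\varrho^{3/4}$. Its contribution to the integrand in (4.8) is, by (4.6), at most
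$$C(d/\varrho)^{1/2}\le C\big(1+n^2\varrho^{-2}+(e/\varrho)^{1/2}\big).$$
Integration over $\varrho\le\min(r_1,C_1e)$ proves (4.8).

*Step 4. High frequencies.* By the definition of $B$,
$$|B(y+\varrho,\varrho)-B(y,\varrho)|\le A\int_y^{y+\varrho}\|\partial_yV(y',\cdot)\|_{\varrho,1}\,dy'.$$
Together with (4.8), this gives
$$\int_0^{r_1}\!\!\int_{\mathbb T}\frac{|b(y+\varrho)-b(y)|^2}{\varrho^2}\,dy\,d\varrho\le C\mathcal D.$$
The same bound holds for $f=\ell(b)$, because $\ell$ is Lipschitz. By Parseval's identity,
$$\sum_\kappa\min(\kappa^2,|\kappa|)\big(|b_\kappa|^2+|f_\kappa|^2\big)\le C\mathcal D.\tag{4.9}$$
Since $\sigma(\kappa)\le C|\kappa|$ for $|\kappa|\ge1$, these frequencies contribute at most $C\mathcal D$ to $[f]^2$.

*Step 5. Low frequencies.* Put $Z(y,\xi)=V(y,\xi)-X_{b(y)}(\xi)$. Then $Z=f(y)$ for $\xi_2=0$, $\xi_1<c$. Since $\nabla_\xi Z=\nabla_\xi(V-Y_b)$, (3.2) and (4.7) give $\int|\nabla_\xi Z|^2\le C\mathcal D$. By (3.4) and (4.9),
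$$\sum_{|\kappa|\le1}\kappa^2\|(X_b)_\kappa\|^2_{L_2(\Pi)}\le C\int_{\mathbb T}\|X_{b(y+1)}-X_{b(y)}\|^2_{L_2(\Pi)}dy\le C\int_{\mathbb T}|b(y+1)-b(y)|^2dy\le C\mathcal D.$$
Therefore
$$\sum_{0<|\kappa|\le1}\int_\Pi\big(|\nabla Z_\kappa|^2+\kappa^2|Z_\kappa|^2\big)\le C\mathcal D.$$

Restrict $Z_\kappa$ to the curves $r\mapsto(x\mathsf w(r),r)$, $0<x<c$. They are disjoint, lie in $\Pi$ and have speed at most $\sqrt2$. The area element in the variables $(x,r)$ is $\mathsf w\,dx\,dr$. At the initial point of each curve, $Z_\kappa=f_\kappa$. So the term with index $\kappa$ in the last sum is at least $\frac c2\sigma(\kappa)|f_\kappa|^2$.

We have proved $[f]^2\le C\mathcal D$. For $\eta\le\eta_0$ the inverse of $\ell$ is uniformly Lipschitz, so $[b]^2\le C\mathcal D$. With (4.7), this proves the lemma. ∎

**Proof of Theorem 1.2.** By (3.5) and Lemmas 4.1–4.3,
$$D\le C\varepsilon\mathcal K\ \text{ for all }\eta,\qquad D\ge C_0^{-1}\varepsilon\mathcal K\ \text{ for }\eta\le\eta_0.\tag{4.10}$$
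Substitution into Lemma 3.2 gives (1.3) and (1.4). ∎

## 5. Proof of Theorems 1.3 and 1.4

**Proof of Theorem 1.3.** *Item 1.* Since $\sigma_n\le\varepsilon|n|$, the choice $b=g$ gives $\mathcal K\le\varepsilon|g|_{1/2}^2$. Now (1.5) follows from (1.3) with $t=t_\varepsilon$ and with $t=0$, together with (1.2).

For sharpness, let $\omega$ be the unit disk, $g\equiv1$, $\eta\le\eta_0<\pi/2$ and $t=t_\varepsilon$. Then $\mathfrak f=0$. The function $W=\varepsilon X_1$ does not depend on $s$ and contains only frequencies at least $2/\varepsilon$ in $x_3$. Hence
$$\mathfrak m(q_1^2)=0,\qquad\int_{\mathcal G}W^2\le C\varepsilon^3,\qquad\int_{\mathcal G}\tau|\nabla W|^2=\tfrac12\|W\|^2_{L_2(\Sigma)}\asymp\varepsilon^2.$$
The lower bound in the last relation holds because the mean square of $X_1$ on the bottom of $\Pi$ extends to a positive continuous function of $\eta\in[0,\eta_0]$.

Take $f=\psi_1$ in (2.7). We have $|v|\ge C^{-1}(1+t)^{-1}$ for $x_3<H/2$, $\tau<c_0/4$. By periodicity and exponential decay, this region carries a fixed fraction of $\int\tau|\nabla W|^2$. So for small $\varepsilon$,
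$$-\mathfrak b(vW,vW)=\int_{\mathcal G}\tau|\nabla(vW)|^2\ge C^{-1}\varepsilon^2(1+t)^{-2},$$
while $\int W^2|\nabla v|^2\le C\varepsilon^3(1+t)^{-2}$. Since $1/\lambda_\varepsilon^1\ge(Tf,f)$, we obtain
$$R^1(t_\varepsilon)\le-C^{-1}\varepsilon^2(1+t_\varepsilon)^{-2}.$$

Let $j_0$ be the first zero of the Bessel function $J_0$. Expanding the first root of $J_0(x)+txJ_0'(x)=0$ gives
$$\Lambda^1(t)=\lambda_0^1-2j_0^2t+2j_0^2t^2+O(t^3).$$
Also $\varepsilon\lambda_1^1=-2j_0^2t_\varepsilon$. So if $\eta\to0$ and $t_\varepsilon\to0$, the second remainder in (1.5) equals $2j_0^2\varepsilon^2\ln^2\eta\,(1+o(1))$.

*Item 2.* Sufficiency is contained in item 1. If $R^1(t_\varepsilon)=O(\varepsilon^2)$, then $\mathcal K=O(\varepsilon)$ by (1.4). So there are $b_\varepsilon\to g$ in $L_1$ for which $\sum\varepsilon^{-1}\sigma_n|(\hat b_\varepsilon)_n|^2$ is bounded. Since $t_\varepsilon\to0$, we have $\varepsilon^{-1}\sigma_n\to|n|$ for each $n$. Fatou's lemma gives $g\in H^{1/2}$.

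*Item 3.* For every $\vartheta>0$,
$$C^{-1}\varepsilon\eta|n|\le\sigma_n\le\vartheta+C_\vartheta\varepsilon\eta|n|.$$
Truncation does not increase $|b|_{1/2}$, so in (1.6) we may assume $b_\varepsilon\le1$. Hence (1.6) is equivalent to $\mathcal K\to0$. Sufficiency follows from (1.3).

Conversely, suppose $(1+t_\varepsilon)^2R^1(t_\varepsilon)=o(\varepsilon)$. Then $D=o(\varepsilon)$ by Lemma 3.2. To handle $\eta$ near $\pi/2$, fix $\beta\in(c,1)$. Let $D_-$ and $D_+$ be the defects for the widths $\min(g,\beta)$ and $\max(g,\beta)$. The functions $\max(U,\varepsilon Y_\beta)$ and $\min(U,\varepsilon Y_\beta)$ are admissible for these two widths, respectively. The sum of their energies is $E(U)+E(\varepsilon Y_\beta)$. A constant width has zero defect, so
$$D_-+D_+\le D.$$
Since $D_+\ge0$, it follows that $D_-=o(\varepsilon)$.

The strips with width $\min(g,\beta)$ correspond to the parameters $\eta'=\beta\eta\le\beta\pi/2$ and $g'=\min(g/\beta,1)$. By (4.10), there are $b'_\varepsilon\ge g'$ satisfying (1.6) for $\eta',g'$. The functions $b_\varepsilon=\beta b_\varepsilon'+1-\beta$ majorize $g$. For them, the upper limit of the left side of (1.6) is at most $(1-\beta)|\partial\omega|$. Letting $\beta\to1$ and using a diagonal argument gives (1.6). ∎

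**Proof of Theorem 1.4.** Take $t=t_*$. Then $\mathfrak m(1)=0$ and $0\le t_*-t_\varepsilon\le C\varepsilon$. By (3.7), $|\mathfrak m(h)|\le C\varepsilon\|h\|_{C^1}$ for $h=h(s)$.

The functional $\mathfrak m$ is invariant under the shift of $s$ by $|\partial\omega|/n$. The average of the $n$ shifts of $h$ differs from a constant by at most $Cn^{-m}\|h\|_{C^{m+3}}$ in $C^1$. So (3.8) and Lemma 2.1 give
$$\mathfrak m(q_iq_j)=O\big(\varepsilon n^{-m}(1+t_\varepsilon)^{-2}\big).$$
The asymptotics now follows from (1.1).

The left side of (1.7) equals $D/(\varepsilon|\Sigma|)$, which is comparable to $\mathcal K$ by (4.10). Take $b=1$ or $b=g$, and use $\sigma_{jn}\le|j|\sigma_n$. This gives $\mathcal K\le C\min(1,\sigma_n)$.

For the converse, fix $j\ne0$ with $\hat G_j\ne0$. Every $b$ satisfies either $|\hat b_{jn}|\ge|\hat G_j|/2$ or $\|b-g\|_{L_1}\ge|\partial\omega||\hat G_j|/2$. As $\sigma_{jn}\ge\sigma_n$, this proves (1.7). It is clear from the definition that $\sigma_n\to0$ exactly when $\varepsilon\eta n\to0$.

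Finally let $\varepsilon\eta n\to\infty$, so that the period $d$ of $g$ in the variable $y$ tends to zero. Fix $\beta\in(c,1)$ and put $h=U/\varepsilon-Y_\beta$. Green's formula gives
$$\frac\pi2|\mathbb T|\Big(\ell(\beta)-\frac{t_*}\varepsilon\Big)=\int_{\mathbb T\times\Pi}|\nabla h|^2-2\int_{\mathbb T}\int_0^\beta h\,(\eta+\partial_{\xi_2}Y_\beta)\Big|_{\xi_2=0}d\xi_1\,dy.$$
In the last integral, $0\le h\le Y_c\le C$ and $|\eta+\partial_{\xi_2}Y_\beta|\le C(\beta-\xi_1)^{-1/2}$. Treating a short interval near $\xi_1=\beta$ separately, we bound the last term in absolute value by
$$\vartheta|\mathbb T|+C_\vartheta\int_{\mathbb T}\int_0^\beta h^2\big|_{\xi_2=0}\,d\xi_1\,dy$$
for any $\vartheta>0$.

For $\xi_1<\beta$, the trace of $h$ vanishes on a fixed fraction of each period. The Poincaré and trace inequalities in squares of side $d$ in the variables $(y,\xi_2)$ therefore bound the last integral by $C_\beta d\int|\nabla h|^2$. For small $\varepsilon$ this term is absorbed, and we get
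$$\ell(1)\le t_*/\varepsilon\le\ell(\beta)+\vartheta.$$
Since $\beta$ and $\vartheta$ are arbitrary, $t_*=t_\varepsilon+o(\varepsilon)$. ∎

**Remark 5.1.** Let $\eta=\pi/2$ and $g=1-\vartheta\sin^2(\pi ns/|\partial\omega|)$, with $\vartheta$ small and $\varepsilon n\ge1/\vartheta$. The argument used for (1.7) gives $\mathcal K\ge\vartheta/C$. On the other hand, $D\le\varepsilon\int_\Sigma\ell(g)\le C\varepsilon\vartheta^2$. By Lemma 3.2, the constant $C_0$ in (1.4) cannot be independent of $\eta_0$.
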